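\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\X}{X^+}
\newcommand{\Y}{X^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[The hysteretic regularization of sliding cycles]{The hysteretic regularization of sliding cycles: a criterion for chaos, entropy and strange attractors}
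\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We regularize by hysteresis a stable sliding periodic orbit of a Filippov system of any dimension. We show that the resulting dynamics is not governed by the Floquet multipliers of the orbit, but by the eigenvalues of another explicit matrix. Under generic conditions, if one of these eigenvalues lies outside the unit circle, there are horseshoes for every small width of the hysteresis band. If all lie inside, then for most widths every nearby solution tends to one of finitely many stable periodic orbits. The same eigenvalues give the limit of the entropy of the switching signal. For planar orbits with one sliding segment we prove that the chaos is observable: for most widths, almost every nearby solution is distributed according to a single absolutely continuous invariant measure with positive Lyapunov exponent.
\end{abstract}

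\maketitle

\begin{enumerate}
\item[] \textbf{Keywords:} Regularization of Filippov systems; hysteresis; sliding periodic orbit; grazing-sliding bifurcation; entropy; strange attractor
\end{enumerate}

\section{Introduction}

Devices operated by a relay, such as thermostats, power converters and sliding mode controllers, are usually modeled by Filippov systems. Two vector fields act on the two sides of a switching manifold, and where both point towards it the solutions slide along it \cite{Filippov,Utkin}. A real relay cannot slide. It has some hysteresis, and its solutions chatter inside a thin band. On bounded time intervals they converge to the sliding solutions as the band shrinks, and so do the solutions of the smooth regularization of Sotomayor and Teixeira \cite{ST,BSFJ}.

Convergence in finite time says little about the steady state. Suppose that the Filippov model has a stable periodic orbit with sliding. Does the system with a small hysteresis also settle on a periodic motion?

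Bonet and Seara \cite{BS} discovered that it may be chaotic. They considered a planar family near the grazing-sliding bifurcation of a repelling orbit. Smoothing turns this bifurcation into a saddle-node, whereas hysteresis gives a baker-like map or a horseshoe when the distance to the bifurcation is a suitable multiple of the width of the band. Kristiansen \cite{Kri} found saddle-nodes and horseshoes, again near a planar grazing, in a singularly perturbed model of hysteresis. Earlier simulations had shown that sliding orbits are sensitive to imperfections of the relay \cite{dB}, and small-scale chaos had been found in examples with fast parasitic dynamics \cite{SK} or with sampling \cite{KG}. Other rigorous results on small hysteresis concern two-folds and their degenerate versions \cite{Sim,Mak,NSS}. To our knowledge, no criterion was available to decide which sliding orbits are made chaotic by hysteresis, and no invariant measure describing typical solutions had been constructed.

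This paper has two aims. The first is to give such a criterion, in every dimension and at any distance from a bifurcation. The number of switchings along a sliding segment is an integer. This rounding adds to the Poincar\'e map a sawtooth whose height and period are both of the order of the width. The sawtooth disappears in the limit, but its slope does not. Away from its discontinuities, the derivative of the Poincar\'e map therefore converges to a matrix $M$ which is different from the monodromy matrix of the Filippov orbit. Theorem \ref{thm:main} states that, generically, there is chaos for all small widths if and only if $M$ has an eigenvalue outside the unit circle, and it computes the limit entropy. The second aim is to show that in the plane this chaos is what almost every solution does. This is Theorem \ref{thm:plane}.

In Section \ref{sec:general} we define $M$, reduce the Poincar\'e map to a singular perturbation of a piecewise affine map, and prove Theorem \ref{thm:main}. We use several known ideas: the bound of entropy by expansion and multiplicity \cite{Buzzi,KR}, the inequality of Lasota and Yorke \cite{LY}, the construction of horseshoes from returning orbit segments \cite{Katok}, and the argument for the typical periodicity of piecewise contractions \cite{NPR,GP}.

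Section \ref{sec:plane} deals with the plane. There the main difficulty is a square root term created by the last switching, which may give the Poincar\'e map a critical point. In that case stable periodic orbits do occur for arbitrarily small widths, and parameters have to be excluded as in the work of Jakobson \cite{Jak} and Benedicks and Carleson \cite{BC}; see \cite{LT} for maps with both critical points and singularities. We build the measure from an induced map, following the strategy of \cite{ALV}. Section \ref{sec:proofs} collects the technical proofs.

We do not prove the existence of physical measures in dimension three or more, and we leave this question open.

\section{The hysteretic regularization of a sliding cycle}\label{sec:general}

Let $\X$, $\Y$ be $C^\infty$ vector fields on an open subset of $\RR^{d+1}$, $d\ge1$, and let $h$ be a $C^\infty$ function having $0$ as a regular value. We write $Xh$ for the derivative of $h$ along $X$. The Filippov system $Z$ equals $X^\pm$ on $\{\pm h>0\}$. On the sliding region $\Sigma^s=\{h=0,\ \X h<0<\Y h\}$ it is given by
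\[
Z^s=\frac{(\Y h)\X-(\X h)\Y}{\Y h-\X h}.
\]
A solution of the hysteretic regularization $Z_\al$, $\al>0$, follows $\X$ until $h=-\al$, then $\Y$ until $h=\al$, then $\X$ again, and so on. A tangential contact also triggers the switching. The width of the band is
\[
\de=2\al .
\]

A \emph{sliding cycle} is a periodic orbit $\Gamma$ of $Z$ made of finitely many arcs of $X^\pm$ with interiors in $\{\pm h>0\}$ and $k\ge1$ arcs of $Z^s$, joined in the generic way:
\begin{itemize}
\item Consecutive arcs of $\X$ and $\Y$ meet at points where $(\X h)(\Y h)>0$.
\item The $j$-th sliding segment lies in $\Sigma^s$ except for its last point $p_j$, which is a visible fold:
\[
\X h(p_j)=0,\qquad \X(\X h)(p_j)>0,\qquad \Y h(p_j)>0 .
\]
\end{itemize}
We also allow $p_j$ to be a fold of $\Y$. In that case $(\X,\Y,h)$ is replaced by $(\Y,\X,-h)$ in all formulas concerning the $j$-th segment. We put
\[
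\kappa_j=\Y(\X h)(p_j).
\]

Let $S_j$ be a section transverse to $\Gamma$ shortly after $p_j$, with $S_0=S_k$. The transition maps $T_j:S_{j-1}\to S_j$ of $Z$ are smooth near $\Gamma$, and $P_0=T_k\circ\dots\circ T_1$ is the Poincar\'e map. We call $\Gamma$ \emph{stable} if $DP_0$ has spectral radius less than one at $\Gamma$. In the plane $P_0$ is constant, so this always holds.

Let $P_\al$ be the Poincar\'e map of $Z_\al$ on a small fixed neighborhood $U$ of $\Gamma\cap S_0$, which we take to be a ball in a norm that $DP_0$ contracts. In each turn of a solution we record the numbers of switchings between consecutive sections. Let $W_n(\al)$ be the number of different records of $n$ turns starting in $U$. The \emph{entropy of the switching signal} is
\[
H(\al)=\lim_{n\to\infty}\frac1n\log W_n(\al).
\]
We say that a property holds \emph{for most $\al$}, or on a set of density one, if the outer measure of the set of $\al\in(0,\al_0)$ where it fails is $o(\al_0)$ as $\al_0\to0$.

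\subsection{Previous results}
We do not use the results of \cite{BS}. Apart from textbook facts, we need the following two theorems.

\begin{theorem}[\cite{Sze}]\label{thm:sze}
For each $m$, the largest subset of $\{0,\dots,N-1\}$ without arithmetic progressions of length $m$ has $o(N)$ elements as $N\to\infty$.
\end{theorem}

\begin{theorem}[\cite{Ry}]\label{thm:ry}
Let $T$ be a map of a bounded interval which is $C^1$ and monotone on each of countably many disjoint open intervals, whose union has full measure. Put $g=1/|T'|$ on these intervals and $g=0$ elsewhere. Assume that $\sup g<1$ and that $g$ has bounded variation. Then $T$ has finitely many ergodic absolutely continuous invariant probabilities, and their densities have bounded variation. The Ces\`aro averages of the images of normalized Lebesgue measure converge in $L^1$ to a convex combination of them.
\end{theorem}

\subsection{The hysteretic multipliers}
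Near $\Sigma^s$ the relay oscillates with frequency close to $\omega/\de$, where
\[
\omega=\frac{-(\X h)(\Y h)}{\Y h-\X h}.
\]
Define $\Theta_j:S_{j-1}\to\RR$ as the integral $\int\omega\,dt$ over the $j$-th sliding segment of the Filippov orbit of the point. Let $e_j$ be the vector tangent to $S_j$ obtained by projecting $(\Y/\Y h)(p_j)$ onto $S_j$ along the flow of $\X$. With all derivatives evaluated at $\Gamma$, we define
\begin{equation}\label{eq:M}
M_j=DT_j-e_j\otimes d\Theta_j,\qquad M=M_k\cdots M_1 .
\end{equation}
We call the eigenvalues $\beta_1,\dots,\beta_d$ of $M$ the \emph{hysteretic multipliers} of $\Gamma$, and we put
\[
H_0=\sum_{|\beta_l|>1}\log|\beta_l| .
\]

From now on $\Theta_j$ also denotes the value of this function at $\Gamma$, which is positive. We will see that $M_j$ is invertible and that
\begin{equation}\label{eq:proj}
DT_j=(I-e_j\otimes\ell_j)M_j
\end{equation}
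for a linear form $\ell_j$ with $\ell_j(e_j)=1$. We call $\Gamma$ \emph{nondegenerate} if:
\begin{itemize}
\item[(N1)] No hysteretic multiplier has modulus one.
\item[(N2)] The $k$-periodic solution of $u_*^j=M_ju_*^{j-1}-\Theta_je_j$ satisfies $\gamma_j:=\ell_j(u_*^j)\ne0$ for all $j$.
\item[(N3)] If the unstable space $E^u$ of $M$ is not trivial, none of the forms $g_j=\ell_jM_j\cdots M_1$ vanishes identically on it.
\end{itemize}

\begin{remark}\label{rem:k1}
For a stable cycle with one sliding segment, {\rm(N1)} implies {\rm(N2)} and {\rm(N3)}. Indeed, if $\gamma_1=0$, then \eqref{eq:proj} gives $DP_0u_*=u_*$, so $u_*=0$ and $\Theta_1=0$. If $g_1$ vanishes on $E^u$, then $DP_0=M$ on $E^u$. Both are impossible.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a stable nondegenerate sliding cycle. For $\al$ small, $P_\al(U)\subset U$ and every orbit of $P_\al$ eventually stays at distance $\OO(\al)$ from $\Gamma$. Moreover:
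\begin{enumerate}
\item $\liminf_{\al\to0}H(\al)=H_0$, and $H(\al)\to H_0$ as $\al\to0$ in a set of density one.
\item Assume that some hysteretic multiplier lies outside the unit circle, and let $0<\eps<H_0$. Then for \emph{every} small $\al$ there is a horseshoe. More precisely, an iterate $P_\al^p$ has a compact invariant set on which it is continuous and has the full shift on at least $e^{p(H_0-\eps)}$ symbols as a factor. Every periodic sequence of symbols is realized by an unstable hyperbolic periodic orbit.
\item If all hysteretic multipliers lie inside the unit circle, then for most $\al$ finitely many attracting periodic orbits attract every point of $U$, and $H(\al)=0$.
\item If $|\det M|>1$ and all $\kappa_j<0$, then for every small $\al$ every orbit without tangential switchings has a positive Lyapunov exponent.
\end{enumerate}
\end{theorem}

\subsection{The Poincar\'e map}
We write $u=(u_1,u')\in\RR\times\RR^{d-1}$, $\ell(u)=u_1$ and $e=(1,0,\dots,0)$. The Poincar\'e map has no limit as $\al\to0$ after rescaling, because it contains a phase which grows like $1/\de$. We therefore fix an interval $J=[0,\sigma_0]$, $\sigma_0\ge1$, take any sequence $\de_i\to0$, and consider the widths
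\begin{equation}\label{eq:window}
\frac1\de=\frac1{\de_i}+\sigma,\qquad\sigma\in J .
\end{equation}
The symbol $o(1)$ will refer to $i\to\infty$. A property holds for most $\al$ if every such sequence has a subsequence along which the set of $\sigma\in J$ where it fails has outer measure $o(1)$. We will pass to subsequences freely.

The next proposition is proved in Section \ref{sec:pfnormal}.

\begin{proposition}\label{prop:normal}
Let $\Gamma$ be a stable sliding cycle. The matrices $M_j$ are invertible. There are coordinates $\xi$ on the sections, depending on $\al$ only through a translation by $\al e$, in which $e_j=e$, \eqref{eq:proj} holds with $\ell_j=\ell$, and the following is true.
\begin{itemize}
\item[(a)] For a Euclidean norm and constants $\theta<1$ and $C_0$, we have $|P_\al(\xi)|\le\theta|\xi|+C_0\de$ on $U$.
\item[(b)] On any bounded set of the variable $u=\xi/\de$, the transition of $Z_\al$ from $S_{j-1}$ to $S_j$ is $u\mapsto\KK_j^{a_j}(G_j(u))$. The map $G_j$ is smooth, satisfies $\ell G_j\le-3$, and accounts for a number of switchings which does not depend on $(u,\sigma)$. Along a subsequence,
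\begin{equation}\label{eq:G}
G_j(u)=M_ju+b_j-\sigma\Theta_je+o(1)\quad\text{in the $C^1$ norm with respect to $(u,\sigma)$},
\end{equation}
with $b_j\in\RR^d$ constant. The map
\begin{equation}\label{eq:K}
\KK_j(u)=u+A_j\big(\sqrt{-\de u_1},\,\de u',\,\de\big),\qquad u_1\le0,
\end{equation}
describes one oscillation of the relay, and $a_j$ is the first iterate with positive first coordinate. The function $A_j(s,z,\de)$ is smooth near the origin, $A_j(0)=e$, and $\ell\,\partial_sA_j(0)$ has the sign of $\kappa_j$.
\end{itemize}
\end{proposition}

Let $F$ be the map $P_\al$ in the variable $u$. Let $B$ be the closed ball of a radius $R$ such that $\theta R+C_0\le R-2$. By (a), $F(B)$ lies in the ball of radius $R-2$, and all orbits starting in $U$ enter $B$ in a time bounded in terms of $\al$. This gives the first assertion of Theorem \ref{thm:main}, and shows that $H(\al)$ can be computed on $B$.

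We call $a=(a_1,\dots,a_k)$ the \emph{label} of $u\in B$. The sequence of labels along an orbit segment is its \emph{word}, so that $H(\al)$ is the growth rate of the number of words. For $a\in\ZZ^k$ put $u^0=u$ and
\begin{equation}\label{eq:affine}
u^j=M_ju^{j-1}+b_j+(a_j-\sigma\Theta_j)e,\qquad \varphi_j^a(u)=\ell(u^j),\qquad F^a(u)=u^k .
\end{equation}
Define the convex sets
\[
\DD_a(r)=\{u\in B:\ r\le\varphi_j^a(u)\le1-r,\ j=1,\dots,k\}.
\]
Only finitely many are nonempty. By \eqref{eq:K}, $\KK_j(u)=u+e+\OO(\sqrt\de)$, and $D\KK_j=I+\OO(\sqrt{\de/r})$ where $u_1\le-r$. Hence, by induction on $j$ and uniformly in $\sigma$:
\begin{itemize}
\item[(P1)] If $u\in B$ has label $a$, then $F(u)=F^a(u)+o(1)$ and $-o(1)\le\varphi^a_j(u)\le1+o(1)$.
\item[(P2)] For fixed $r>0$ and large $i$, all points of $\DD_a(r)$ have label $a$, and $DF=M+o(1)$ there.
\end{itemize}
Note that $F$ is not $C^1$ close to $F^a$ near the boundary of $\DD_a(0)$.

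For $r\ge0$, an \emph{$r$-orbit} of length $n$ is a sequence of points $u_{(0)},\dots,u_{(n)}$, together with a word $a(0),\dots,a(n-1)$, such that $u_{(t)}\in\DD_{a(t)}(r)$ and $u_{(t+1)}=F^{a(t)}(u_{(t)})$ for $t<n$. By (P1), limits of orbit segments of $F$ as $i\to\infty$ are $0$-orbits. The next two propositions, proved in Sections \ref{sec:pfupper} and \ref{sec:pflower}, count words. In both, $\Gamma$ is stable and nondegenerate.

\begin{proposition}\label{prop:upper}
Let $\eps>0$. Every $\sigma^*\in J$ outside a countable set has a compact neighborhood $J^*$ in $J$ such that the $0$-orbits of length $n$, for all $\sigma\in J^*$ together, have at most $Ce^{n(H_0+\eps)}$ words. For large $i$ the same bound holds for the orbits of $F$ in $B$. The constant $C$ does not depend on $n$ or $i$.
\end{proposition}

Finitely many of these neighborhoods cover $J$ up to a set of arbitrarily small measure. To prove a statement for most $\al$ we may therefore work in one $J^*$.

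\begin{proposition}\label{prop:lower}
Assume $H_0>0$, and fix $\sigma$ and $\eps>0$. There are $r>0$ and $C$ such that the $r$-orbits of length $n$ have at least $C^{-1}e^{n(H_0-\eps)}$ words, for all $n$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Item (2).} As the sequence $\de_i$ is arbitrary, it is enough to treat $\sigma=0$ and large $i$. Take $r$ from Proposition \ref{prop:lower}, applied with $\eps/2$. Partition $B$ into finitely many pieces, say $m$, of diameter less than a small number $\eta$. An $r$-orbit which starts and ends in the same piece will be called a loop.

Any $r$-orbit splits into at most $m$ loops, possibly of length zero, separated by single steps: cut it at its last visit to the initial piece, take one step, and repeat. If each piece had fewer than $e^{p(H_0-\eps)}$ words of loops of length $p$ for all $p\ge1$, there would be at most $Cn^me^{n(H_0-\eps)}$ words of length $n$. This contradicts Proposition \ref{prop:lower}. So there are $p\ge1$ and a set $\mathcal W$ of at least $e^{p(H_0-\eps)}$ loops of length $p$, based at the same piece and with different words.

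Each element of $\mathcal W^\ZZ$ gives, by concatenation, a sequence $u_{(t)}\in\DD_{a(t)}(r)$, $t\in\ZZ$, with $|F^{a(t)}(u_{(t)})-u_{(t+1)}|\le\eta$ and $|u_{(t)}|\le R-1$. There is $\rho>0$, independent of $\eta$, such that the ball of radius $\rho$ about $u_{(t)}$ lies in $\DD_{a(t)}(r/2)$. The sequence $u_{(t)}+\zeta_t$ is an orbit of $F$ if and only if
\[
\zeta_{t+1}-M\zeta_t=F(u_{(t)}+\zeta_t)-u_{(t+1)}-M\zeta_t,\qquad t\in\ZZ .
\]
By (N1), the left side is an invertible operator on bounded sequences. By (P1) and (P2), for $|\zeta_t|\le\rho$ the right side has norm at most $\eta+o(1)$ and Lipschitz constant $o(1)$. If $\eta$ is small and $i$ is large, the contraction principle gives a unique solution with $\sup|\zeta_t|\le\rho$, and its labels are the $a(t)$.

By uniqueness and compactness, this solution depends continuously on the element of $\mathcal W^\ZZ$, and it is periodic when that element is. The points $u_{(0)}+\zeta_0$ form a compact $F^p$-invariant set, and the labels define the factor map. Along these orbits $DF=M+o(1)$, so the periodic ones are hyperbolic and unstable.

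\emph{Item (1).} The construction above gives $\liminf H(\al)\ge H_0$, which is trivial if $H_0=0$. By Proposition \ref{prop:upper}, for each $\eps>0$ we have $H(\al)\le H_0+\eps$ for most $\al$. Letting $\eps$ tend to zero slowly enough with $\al$, we get one set of density one along which $H(\al)\to H_0$.

\emph{Item (3).} Subtracting $\sigma u_*^j$ from \eqref{eq:affine}, we see that along a $0$-orbit
\begin{equation}\label{eq:phi}
\varphi_j^{a(t)}(u_{(t)})=g_jM^t\big(u_{(0)}-\sigma u_*^0\big)+\gamma_j\sigma+b_j\big(a(0),\dots,a(t)\big),
\end{equation}
where the last term is a number which depends only on $j$ and on the word. Take a norm with $\|M\|<\theta_1<1$, a number $\eps>0$ with $e^\eps\theta_1<1$, and $J^*$ from Proposition \ref{prop:upper}. Consider the $\sigma\in J^*$ for which some $0$-orbit has some $\varphi_j^{a(n)}(u_{(n)})$ within $\theta_1^n$ of $\{0,1\}$. By \eqref{eq:phi} and (N2), they lie in an open set of measure at most $C(e^\eps\theta_1)^n$. Fix $n$ so that this is as small as we please, and let $J'$ be the complement of this open set in $J^*$.

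By (P1) and compactness, for large $i$ and $\sigma\in J'$ the forward invariant set $Y=F^n(B)$ lies in $\bigcup_a\DD_a(\theta_1^n/2)$. By (P2), there is $\rho>0$ such that on the ball of radius $\rho$ about any point of $Y$ the label is constant and $\|DF\|\le\theta_1$. So $F^t$ contracts each such ball by the factor $\theta_1^t$, and all its points have the same words. Given $u\in Y$, choose $t<t'$ with $|F^t(u)-F^{t'}(u)|<(1-\theta_1)\rho$. Then $F^{t'-t}$ contracts the ball about $F^t(u)$ into its interior, and $u$ tends to an attracting periodic orbit. Finitely many of the balls cover $Y$. Hence there are finitely many such orbits, and $H(\al)=0$.

\emph{Item (4).} All applications of $\KK_j$ but the last start at $u_1\le-1/2$, and have derivative $I+\OO(\sqrt\de)$. For the last one, if $u_1<0$, the first column of $D\KK_j$ is $e-\tau\,\partial_sA_j$, with $\tau=\frac12\sqrt{\de/|u_1|}$. The other columns are those of the identity up to $\OO(\de)$. As $\kappa_j<0$,
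\[
\det D\KK_j=1+\OO(\de)-\tau\big(\ell\,\partial_sA_j(0)+o(1)\big)\ge1-\OO(\de).
\]
Thus $|\det DF|\ge|\det M|-o(1)$, and $\|DF^n\|\ge(|\det M|-o(1))^{n/d}$. The same computation shows that the turns made before entering $B$ have invertible derivative. \qed

\subsection{The grazing-sliding bifurcation}
Let $Z_\mu$ be a smooth family of Filippov systems. Assume that $\X_0$ has a hyperbolic periodic orbit $\Gamma_0$ which lies in $\{h>0\}$ except for one visible fold. For small $\mu>0$, let $\Gamma_\mu$ be a stable sliding cycle made of one arc of $\X_\mu$ and one sliding segment, which tends to $\Gamma_0$, run once, as $\mu\to0$.

\begin{corollary}\label{cor:grazing}
As $\mu\to0$, the hysteretic multipliers of $\Gamma_\mu$ tend to the nontrivial Floquet multipliers of $\Gamma_0$ as an orbit of $\X_0$. Hence, for each small $\mu>0$, the regularization of $\Gamma_\mu$ has $H(\al)>0$ for all small $\al$ if and only if $\Gamma_0$ is unstable.
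\end{corollary}

\begin{proof}
The whole sliding segment lies in the chart at the fold built in Section \ref{sec:pfnormal}. By the description of $M$ given there, $M$ is the derivative of the Poincar\'e map of $\X_\mu$ followed by the matrix $L$ of Lemma \ref{lem:euler}, and $L=I+\OO(\sqrt{\Theta_1})\to I$. Now use Remark \ref{rem:k1} and Theorem \ref{thm:main}.
\end{proof}

\section{Strange attractors in the plane}\label{sec:plane}

In this section $d=k=1$ and we drop the index $j$. The matrix $M$ is a number $\beta\neq0$. We say that $Z_\al$ has a \emph{strange attractor} if $P_\al$ has an ergodic absolutely continuous invariant probability $\nu$ such that:
\begin{itemize}
\item The Lyapunov exponent $\chi(\al)=\int\log|P_\al'|\,d\nu$ is finite and positive.
\item The basin of $\nu$, that is, the set of points whose orbits are equidistributed with respect to $\nu$, has full Lebesgue measure in $U$.
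\end{itemize}

\begin{theorem}\label{thm:plane}
Let $\Gamma$ be a planar sliding cycle with one sliding segment and $|\beta|>1$.
\begin{enumerate}
\item If $\kappa<0$, then $Z_\al$ has a strange attractor for every small $\al$. The same is true if $\Y$ is tangent to the curve $\X h=0$ at all its points near $p$, as in the normalization of \cite[Section 3]{BS}.
\item If $\kappa>0$, then $Z_\al$ has a strange attractor for most $\al$. There are also arbitrarily small $\al$ for which $P_\al$ has an attracting fixed point.
\end{enumerate}
In both cases $\chi(\al)\to\log|\beta|$ as $\al\to0$ in a set of density one.
\end{theorem}

\subsection{An example}
Suppose that $\Gamma$ consists of an arc of $\X$ from $p$ to a point $\bar p$, and a sliding segment from $\bar p$ to $p$. Then
\begin{equation}\label{eq:beta}
\beta=\frac{\Omega(p)}{\Omega(\bar p)}\exp\int_p^{\bar p}\operatorname{div}\X\,dt,\qquad\Omega=\frac{\det(\X,\Y)}{\Y h}.
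\end{equation}
Indeed, by Section \ref{sec:pfnormal}, $M$ is obtained by following the linearized flow of $\X$ and then that of $W=\Y/\Y h-\X/\X h$, modulo $\X$. The first multiplies the form $\det(\X,\cdot)$ by the exponential in \eqref{eq:beta}. The second preserves $W$, and $\det(\X,W)=\Omega$.

Take $h=y$, $\Y=(0,1)$ and the linear unstable focus
\[
\X=\big(bx-(y-1),\ x+b(y-1)\big),\qquad b>0\text{ small}.
\]
The orbit of the fold $p=(b,0)$ returns to $y=0$ after a time $T$, at a point $(\bar x,0)$ with $-1/b<\bar x<b$, and slides back to $p$. Here $\kappa=b$ and
\[
\beta=e^{2bT}\,\frac{1+b^2}{1+b\bar x}>1 .
\]
So hysteresis creates a strange attractor for most $\al$, although $\X$ has no periodic orbit. Adding equations $\dot z=-z$ gives examples of item (2) of Theorem \ref{thm:main} in every dimension.

\begin{remark}
Replacing $h$ by $gh$, with $g>0$, changes the shape of the band but not the Filippov system. By \eqref{eq:beta}, it multiplies $\beta$ by $g(\bar p)/g(p)$. Every such cycle is thus chaotic for some shapes of the band. One gets $\beta<1$ by making the band narrow enough at the exit point compared with the entry point.
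\end{remark}

\subsection{The Poincar\'e map}
Let $v_*=1+\OO(\sqrt\de)$ be the solution of $\KK(-v_*)=0$. The last oscillation of each turn starts at a point $u=-v$ with $v\in[0,v_*)$. We use $v$ as the variable. Put
\[
\psi(v)=\KK(-v),\qquad f_a=-\KK^{a-1}\circ G\circ\psi .
\]
The label of $\psi(v)$, which we also call the label of $v$, is the integer $a$ for which $f_a(v)\in[0,v_*)$. We put $f(v)=f_a(v)$ for this $a$. Then $F\circ\psi=\psi\circ f$.

As long as its value lies in $[-\frac14,\frac54]$, the map $-\KK^{a-1}\circ G$ uses $\KK$ only at points $u\le-\frac12$. It is therefore $C^1$ close to an affine function of $(u,\sigma)$. On the other hand $\partial_\sigma\psi=\OO(\de^{3/2})$, and
\[
\psi'(v)=-\frac{2\sqrt v-\sqrt\de\,\partial_sA(\sqrt\de\sqrt v,\de)}{2\sqrt v}.
\]
The numerator, as a function of $\sqrt v$, has derivative $2+\OO(\de)$. It vanishes at $\sqrt\de\,w(\de)$, where $w(\de)$ is the smooth solution of $2w=\partial_sA(\de w,\de)$. Note that $w(0)$ has the sign of $\kappa$. We obtain, for a constant $b_0$,
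\begin{equation}\label{eq:f}
\begin{gathered}
f_a(v)=\beta v+\Theta\sigma+b_0-a+o(1),\qquad\partial_\sigma f_a=\Theta+o(1),\\
f_a'(v)=(\beta+o(1))\Big(1-\frac{\sqrt\de\,w(\de)}{\sqrt v}\Big).
\end{gathered}
\end{equation}
The factor $\beta+o(1)$ is a smooth function of $\sqrt v$. We write $\Lambda=\log|\beta|=H_0$.

It is enough to construct the strange attractor for $f$. The image under $\psi$ of its measure is then ergodic, absolutely continuous and invariant for $F$. It has the same exponent, because $\log|\psi'|-\log|f'|$ is bounded. Its basin has full measure in $U$, because each turn is a composition of local diffeomorphisms and of $\psi$, so that preimages of null sets are null.

\subsection{The case $\kappa<0$}\label{sec:neg}
In this case $w(\de)<0$. Under the other hypothesis of item (1) we have $w(\de)=0$, by Remark \ref{rem:tangent}. In both cases $|f'|\ge|\beta|-o(1)>1$, and $1/|f'|$ is a smooth function of $\sqrt v$ on each of finitely many branches. Theorem \ref{thm:ry} gives finitely many ergodic absolutely continuous invariant probabilities, with finite positive exponents. The union of their basins is invariant and has full measure for each of them. By the convergence of the Ces\`aro averages it has full Lebesgue measure.

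A density of bounded variation is positive on some interval $I$, and then the corresponding basin contains almost every point of $I$. As $f$ sends null sets to null sets, the basin contains almost every point of each $f^n(I)$. Uniqueness of the measure now follows from this claim:
\begin{equation}\label{eq:claim}
\text{every open interval has an iterate containing an interval of the form }(0,r).
\end{equation}
To prove it, observe that at a point where the label changes, some branch $f_a$ takes the value $0$. Since that branch is strictly monotone there, the image of any neighborhood of the point contains some $(0,r)$. If this never happened, the iterates of the interval would be intervals of exponentially growing length, which is absurd.

Clearly $\chi(\al)\ge\Lambda-o(1)$. For the upper bound, let $\sigma\in J^*$, with $J^*$ given by Proposition \ref{prop:upper}. Then $f^n$ has at most $Ce^{n(\Lambda+2\eps)}$ intervals of monotonicity and continuity. Hence
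\begin{equation}\label{eq:upperchi}
\operatorname{Leb}\{v:\ |(f^n)'(v)|\ge e^{n(\Lambda+3\eps)}\}\le Ce^{-\eps n}.
\end{equation}
The Borel--Cantelli lemma and the ergodic theorem give $\chi(\al)\le\Lambda+3\eps$. As $\eps$ is arbitrary, this proves Theorem \ref{thm:plane} in case (1).

\subsection{The case $\kappa>0$}\label{sec:pos}
Now $f$ has the critical point $c=\de\,w(\de)^2$. If $\sigma_0\ge3/\Theta$, then by \eqref{eq:f} there is $a$ such that $f_a(c)-c$ changes sign on $J$ for large $i$. At a zero of this function, $c$ is a fixed point with $f'(c)=0$. This proves the second assertion of item (2).

We have $\partial_\sigma\log c=\OO(\de)$. After multiplying $v$ by a factor $1+\OO(\de)$ we may thus assume that $c$ does not depend on $\sigma$. The estimates \eqref{eq:f} are not affected, since $vf'(v)$ is bounded. Put
\[
q(v)=\log\big|1-\sqrt{c/v}\,\big|,\qquad\text{so that}\qquad\log|f'|=\Lambda+q+o(1).
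\]
The function $q$ is monotone on each side of $c$, and
\begin{equation}\label{eq:q}
e^{q(v)}=\frac{|v-c|}{\sqrt v\,(\sqrt v+\sqrt c)} .
\end{equation}
Let $c_n=f^n(c)$ and $\CC=\{0,c,v_*\}$. We choose constants in the following order.
\begin{itemize}
\item Take $0<\eta\le\min(\frac12,\frac{\Lambda}{40})$, and then $\eps>0$ small in terms of $\eta$ and $\Lambda$. The constants in $\OO(\eps)$ below depend only on $\Lambda$.
\item Take $K>1$ such that $|q|\le\eps$ outside $\Delta=[0,Kc]$, and $J^*$ from Proposition \ref{prop:upper}.
\item Take a large integer $N$.
\end{itemize}
For a given word, the $j$-th iterate of $0$ under the limit maps in \eqref{eq:f} is affine in $\sigma$, with slope $\Theta(1+\beta+\dots+\beta^{j-1})\ne0$. So one of the first $N$ iterates lies in $\{0,1\}$ only for finitely many $\sigma$. Remove from $J^*$ an open neighborhood of these values of measure $1/N$, and call $J'$ what remains. There is $\rho\in(0,1)$ such that, for large $i$ and $\sigma\in J'$,
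\begin{equation}\label{eq:start}
\dist(c_j,\CC)\ge\rho,\qquad f^j(v)=c_j+o(1),\qquad 1\le j\le N,\ v\in\Delta .
\end{equation}
In particular, \emph{two visits of an orbit to $\Delta$ are more than $N$ steps apart}.

We say that $\sigma\in J'$ is \emph{good up to time $n$} if for $1\le j\le n$
\[
(A_j)\quad\dist(c_j,\CC)\ge\rho e^{-10\eps j},\qquad\qquad(B_j)\quad\sum_{l=1}^j|q(c_l)|\le\eta j .
\]
We call it \emph{good} if this holds for all $n$. By \eqref{eq:start}, every $\sigma\in J'$ is good up to time $N$. For $v\in\Delta\setminus\{0,c\}$ define the depth and the binding period by
\[
m(v)=\max\big(0,-\lfloor q(v)\rfloor\big),\qquad p(v)=N+\Big\lfloor\frac{3m(v)}{2\Lambda}\Big\rfloor .
\]

\begin{lemma}\label{lem:binding}
Let $v\in\Delta\setminus\{0,c\}$, $p=p(v)$ and $v_j=f^j(v)$. If $\sigma$ is good up to time $p$ and $i$ is large, independently of $v$ and $\sigma$, then:
\begin{itemize}
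\item[(i)] $|v_j-c_j|\le o(1)\dist(c_j,\CC)$ for $1\le j\le p$, and $v$ and $c$ have the same first $p$ labels.
\item[(ii)] $\sum_{j=1}^{p-1}|q(v_j)|\le2\eta p$.
\item[(iii)] $p\Lambda+\sum_{j=0}^{p-1}q(v_j)\ge\frac14\sum_{j=0}^{p-1}|q(v_j)|+\frac1{10}p\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=m(v)$. Integrating $f'$ gives $|v_1-c_1|\le C(\sqrt v-\sqrt c)^2\le C'Kc\,e^{-2m}$. As long as (i) holds, \eqref{eq:q} shows that $q$ varies by $o(1)$ between $v_j$ and $c_j$, so the branch used by $c_j$ has derivative at most $e^{\Lambda+q(c_j)+\eps}$ there. Using $(A_j)$ and $(B_{j-1})$ we get inductively
\[
\frac{|v_j-c_j|}{\dist(c_j,\CC)}\le\frac{C'Kc}{\rho}\,e^{-2m+j(\Lambda+\eta+11\eps)} .
\]
Since $j\le N+3m/(2\Lambda)$ and $\eta+11\eps\le\Lambda/3$, this is at most $C(K,N,\rho)\,c=o(1)$. In particular the branch used by $c_{j-1}$ sends $v_{j-1}$ into $[0,v_*)$, so the labels agree. This proves (i), and (ii) follows from $(B_{p-1})$.

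Finally, $p\Lambda\ge\frac32m$ gives $\frac56p\Lambda+q(v)\ge\frac14|q(v)|$. If $S$ is the sum in (ii), then $\eta\le\Lambda/40$ gives $\frac16p\Lambda-S\ge\frac14S+\frac1{10}p\Lambda$. Adding the two inequalities yields (iii).
\end{proof}

We divide an orbit into \emph{blocks}. The first visit to $\Delta$, at a time $t$ and a point $v$, opens the block $[t,t+p(v))$. The first visit at a time $\ge t+p(v)$ opens the next block, and so on. We will use two counts, valid for $N$ large and $n>N$.
\begin{itemize}
\item[(C1)] There are at most $e^{\eps n}$ ways to choose at most $n/N+1$ times in $[0,n)$, and to attach to each a side of $c$ and an integer, if the moduli of these integers add up to at most $(1+\Lambda)n$.
\item[(C2)] Given at most $n/N+2$ disjoint time intervals of total length $n-L$, the labels of orbits with $\sigma\in J^*$ can fill them in at most $Ce^{(n-L)\Lambda+2\eps n}$ ways.
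\end{itemize}
The first follows from $\binom ns\le(en/s)^s$, and the second from Proposition \ref{prop:upper}. The next proposition is proved in Section \ref{sec:pfgood}.

\begin{proposition}\label{prop:good}
For large $i$, the set of $\sigma\in J'$ which are not good has outer measure at most $Ce^{-\eps N}$, with $C$ independent of $N$.
\end{proposition}

Since $N$ is arbitrarily large and $\eta$ arbitrarily small, the following result completes the proof of Theorem \ref{thm:plane}.

\begin{proposition}
If $i$ is large and $\sigma$ is good, then $f$ has a strange attractor, whose exponent satisfies $(1-\eta)(\Lambda-2\eps)\le\chi\le\Lambda+3\eps$.
\end{proposition}

\begin{proof}
\emph{Existence.} Put $p(v)=1$ outside $\Delta$, and $\hat f(v)=f^{p(v)}(v)$. Outside $\Delta$ this map has finitely many branches, with $|\hat f'|\ge e^{\Lambda-2\eps}$. In $\Delta$, each level set of $m$ consists of at most two intervals, of length at most $Ce^{-m}$ by \eqref{eq:q}. By Lemma \ref{lem:binding}, on each of them $\hat f$ is smooth and monotone, and $|\hat f'|\ge e^{p\Lambda/11}$.

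If $m\ge1$, the variation of $q$ is at most $1$ on such an interval and on each of its first $p-1$ images. So $\log|\hat f'|$ has variation at most $Cp$ there, and $1/|\hat f'|$ has variation at most $Cpe^{-p\Lambda/11}$. This is summable in $m$. On the interval $(0,c/4]$, where $m=0$, the first factor $1/|f'|$ is smooth in $\sqrt v$, so the variation is also finite. Thus Theorem \ref{thm:ry} applies to $\hat f$.

Let $\hat\nu$ be one of the measures it gives. Its density is bounded, and
\[
\sum_{j<p(v)}\big|\log|f'(f^j(v))|\big|\le Cp(v)+|q(v)|,
\]
where $p$ and $q$ are Lebesgue integrable. Hence $\sum_{j\ge0}f^j_*(\hat\nu|_{\{p>j\}})$ is a finite measure. Its normalization is an ergodic absolutely continuous invariant probability of $f$, for which $\log|f'|$ is integrable. Its basin has full $\hat\nu$-measure and is invariant under $\hat f$. As in Section \ref{sec:neg}, these basins cover almost every point, and each contains almost all of some interval.

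\emph{Uniqueness.} It suffices to prove \eqref{eq:claim}. By $(A_1)$ the label does not change at $c$. As before, we only need to show that every interval $I$ with constant label has an iterate containing an interval longer than $I$ by a fixed factor. If $|I\cap\Delta|\le\eps|I|$, then $f(I\setminus\Delta)$ has length at least $(1-\eps)e^{\Lambda-2\eps}|I|$.

Otherwise $I\cap\Delta$ contains an interval of length at least $\eps|I|/4$ on which $|v-c|$ varies by at most a factor $2$. By \eqref{eq:q}, $e^{-m(v)}$ is comparable on $\Delta$ to $|v-c|/c$, with constants depending only on $K$. So a subinterval of length at least $\eps|I|/C(K)$ lies in one branch of $\hat f$. It is expanded by at least $e^{N\Lambda/11}$, which exceeds $2C(K)/\eps$ for large $N$.

\emph{The exponent.} An interval of monotonicity and continuity of $f^n$ is determined by its word and by the times at which it lies to the left of $c$. By (C1) and Proposition \ref{prop:upper}, there are at most $Ce^{n(\Lambda+2\eps)}$ of them. So \eqref{eq:upperchi} holds and $\chi\le\Lambda+3\eps$.

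For the lower bound, consider the points for which all blocks opened before time $n$ lie in $[0,n)$, and let $L$ be the total length of these blocks. Fix the opening times, the sides and depths at these times, and the labels outside the blocks. This selects one branch of an iterate of $\hat f$, on which
\[
|(f^n)'|\ge e^{(n-L)(\Lambda-2\eps)+L\Lambda/11}.
\]
By (C1) and (C2), the branches with $L\ge\eta n$ have total length at most $Ce^{5\eps n-\eta\Lambda n/11}$, which is summable in $n$. So almost every point has $L<\eta n$ at all large $n$ of this kind, and there are infinitely many such $n$. Therefore $\chi\ge(1-\eta)(\Lambda-2\eps)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The Poincar\'e map: proof of Proposition \ref{prop:normal}}\label{sec:pfnormal}
The chattering is a one-step numerical scheme for a vector field which has a square root singularity at the fold. We begin with a lemma on such schemes.

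\begin{lemma}\label{lem:euler}
Let $A(s,z,\de)\in\RR^d$ be smooth near the origin, with $\frac12\le\ell A\le2$. For $\xi_1\le0$ put
\[
W(\xi)=A(\sqrt{-\xi_1},\xi',0),\qquad E_\de(\xi)=\xi+\de A(\sqrt{-\xi_1},\xi',\de).
\]
Let $\phi_t(\xi^0)$ be an orbit of $W$ which reaches $\xi_1=0$ at time $\tau>0$. Then $L=\lim_{t\uparrow\tau}D\phi_t(\xi^0)$ exists, is invertible, and equals $I+\OO(\sqrt\tau)$. Given $R$, there is $N_0$ such that for $N=\lfloor\tau/\de\rfloor-N_0$ and $|\xi-\xi^0|\le R\de$,
\[
E_\de^N(\xi)=\phi_\tau(\xi^0)+\OO(\de),\qquad\ell E_\de^N(\xi)\le-4\de,\qquad DE_\de^N(\xi)\to L\quad\text{as }\de\to0 .
\]
These statements are uniform in $\xi$ and locally uniform in $\xi^0$.
\end{lemma}

\begin{proof}
We have $-\ell\phi_t(\xi^0)\ge(\tau-t)/2$, so $\|DW\|\le C(\tau-t)^{-1/2}$ along the orbit. The variational equation has an integrable coefficient, and the assertions on $L$ follow.

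Put $\tau_n=\tau-n\de$ and $d_n=|E_\de^n(\xi)-\phi_{n\de}(\xi^0)|$. Where $\xi_1\le-\tau_n/4$, the derivative of $A(\sqrt{-\xi_1},\xi',\de)$ with respect to $\xi$ is $\OO(\tau_n^{-1/2})$. Hence, as long as $n<N$ and $d_n\le\tau_n/4$,
\[
d_{n+1}\le(1+C\de\tau_n^{-1/2})d_n+C\de^2\tau_n^{-1/2}.
\]
Since $\sum\de\tau_n^{-1/2}\le2\sqrt\tau$, we get $d_n\le C_1\de$, with $C_1$ independent of $N_0$. If $N_0\ge4C_1+16$, the condition $d_n\le\tau_n/4$ persists up to $n=N$, and the first two estimates follow.

The derivative $DE_\de^N$ is a product of factors $I+\OO(\de\tau_n^{-1/2})$. For small $\eta>0$, those with $\tau_n\le\eta$ have product $I+\OO(\sqrt\eta)$. The product of the others tends to $D\phi_{\tau-\eta}(\xi^0)$, by the convergence of Euler's method for smooth fields. Letting $\eta\to0$ gives the last statement.
\end{proof}

\emph{Coordinates at the fold.} Near $p=p_j$, the function $h$ has a nondegenerate minimum along each orbit of $\X$. Call $y$ its value. By the flow box theorem and the Morse lemma with parameters, there are coordinates $(x,y,z)\in\RR\times\RR\times\RR^{d-1}$, centered at $p$, in which $\X$ is a positive multiple of $\partial_x$ and
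\[
h=y+x^2 .
\]
Adding to $z$ a multiple of $y$, we may assume $\Y z(p)=0$. The first integrals $\xi=(y+\al,z)$ of $\X$ are our coordinates on $S_j$. In them $e_j=e$. Nearby Filippov orbits leave $\Sigma^s$ at $x=y=0$, so $\ell\circ T_j=0$ in the coordinates with $\al=0$.

An orbit of $\X$ coming from $x<0$ reaches $h=-\al$ if and only if $\xi_1\le0$. It does so at $x=-s$, where $s=\sqrt{-\xi_1}$. The solution then follows $\Y$ up to $h=\al$, which amounts to the flow of $\Y/\Y h$ for time $\de$. So $\xi$ is replaced by $E_\de(\xi)=\xi+\de A(s,z,\de)$, where $A$ is smooth and
\[
A(s,z,0)=\frac{(\Y y,\Y z)}{\Y h}(-s,-s^2,z).
\]
At the new point, $x^2=\de-\xi_1$ and $x\le\OO(\de)$. If the new $\xi_1$ is not positive, then $x<0$ and the process is repeated. If it is positive, the solution goes on to $S_j$. In the variable $u$, the map $E_\de$ is \eqref{eq:K}, and $A(0)=e$. From $\Y y=\Y h-2x\,\Y x$ and $\X h=2x\,\X x$ we get
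\[
\ell\,\partial_sA(0)=\frac{2\,\Y x}{\Y h}(p),\qquad\kappa_j=2\,(\Y x)(\X x)(p),
\]
and these numbers have the same sign.

\begin{remark}\label{rem:tangent}
If $\Y$ is tangent to $\{\X h=0\}=\{x=0\}$, the arc of $\Y$ which starts at $x=-s$ ends at $x=\OO(s)$. Then $y$ increases by $\de+\OO(s^2)$, so that $\ell\,\partial_sA(0,z,\de)=0$.
\end{remark}

\emph{The sliding segment.} Away from the fold, an oscillation from $h=-\al$ back to $h=-\al$ is the time $\de$ flow of $\Y/\Y h$ followed by the time $\de$ flow of $-\X/\X h$. In local coordinates $(h,\zeta)$ it is $\zeta\mapsto\zeta+\de W(\zeta)+\OO(\de^2)$, with a smooth remainder, where
\[
W=\frac{\Y}{\Y h}-\frac{\X}{\X h}=\frac{Z^s}{\omega}.
\]
So $\Theta_j$ is the time that the flow $\phi_t$ of $W$ spends on the sliding segment. Since $\X\xi=0$, the expression of $W$ in the chart $\xi$ is $A(\sqrt{-\xi_1},\xi',0)$.

Divide the sliding segment of $\Gamma$ into finitely many arcs, each inside a chart, the last chart being $\xi$. Let $\tau_1,\dots,\tau_m$ be their durations for $W$. Define $\GG$ by following the solution of $Z_\al$ from $S_{j-1}$ to its first arrival at $h=-\al$ near the entry point, and then through $\lfloor\tau_l/\de\rfloor$ oscillations in the $l$-th chart, with $N_0$ fewer in the last.

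The initial passage involves only transverse switchings. Like the changes of chart, it is smooth in the point and in $\de$, up to $\de=0$. We apply the convergence of one-step schemes in the first charts, and Lemma \ref{lem:euler} in the last. For $\xi=\OO(\de)$ this gives
\begin{equation}\label{eq:calG}
\GG=\OO(\de),\qquad\ell\GG\le-4\de,\qquad D\GG\to\tilde M_j:=\lim_{t\uparrow\Theta_j}D(\phi_t\circ\iota).
\end{equation}
Here $\iota:S_{j-1}\to\Sigma^s$ is the entry map of $Z$, a local diffeomorphism. So $\tilde M_j$ is invertible.

By the lemma, $(t,\xi)\mapsto\phi_t(\iota(\xi))$ is $C^1$ up to the boundary $t=\Theta_j(\xi)$, when its values are read in the last chart. On this boundary it equals $T_j$. The chain rule gives $DT_j=\tilde M_j+e\otimes d\Theta_j$, that is, $\tilde M_j=M_j$. Applying $\ell$ we get $d\Theta_j=-\ell M_j$, which is \eqref{eq:proj}.

\emph{Dependence on $\sigma$.} Write \eqref{eq:window} as $\de=\lambda\de_i$, so that $\lambda=1+\OO(\de_i)$ and $\partial_\sigma\lambda=-\de^2/\de_i$. Regard $\lambda$ as one more coordinate, which all the maps leave unchanged. The oscillations then form a scheme of step $\de_i$ for the field $\lambda W$, whose flow is $\phi_{\lambda t}$. The previous argument applies in this larger space, with numbers of oscillations which depend only on $i$. It gives \eqref{eq:calG}, and also $\partial_\lambda\GG\to\Theta_je$.

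Put $G_j(u)=\GG(\de u,\lambda)/\de$. Then $G_j$ is bounded, $D_uG_j\to M_j$, and
\[
\partial_\sigma G_j=\GG-\de\,(D_\xi\GG)u-\lambda\,\partial_\lambda\GG\to-\Theta_je .
\]
Taking a subsequence along which $G_j$ converges at $u=0$, $\sigma=0$, we obtain \eqref{eq:G}. This proves (b).

Finally, the first estimate of Lemma \ref{lem:euler} holds uniformly around the Filippov orbit of any point close to $\Gamma$. After it, a bounded number of oscillations remain, and each moves $\xi$ by $\OO(\de)$. So the transition of $Z_\al$ is $T_j+\OO(\de)$ on a fixed neighborhood, and $P_\al=P_0+\OO(\de)$ on $U$. As $P_0$ is a contraction of $U$ in an adapted Euclidean norm, (a) follows. \qed

\subsection{The upper bound: proof of Proposition \ref{prop:upper}}\label{sec:pfupper}
The sets $\DD_a(0)$ overlap at their boundaries, so a point may start many $0$-orbits. We first show that this happens rarely.

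Suppose that for some $j$ a $0$-orbit has $\varphi_j^{a(t)}(u_{(t)})\in\{0,1\}$ at the times $t=t_0+ls$, $l=0,\dots,d$, where $s\ge1$. Let $\pi_s$ be the characteristic polynomial of $M^s$. Add up the identities \eqref{eq:phi} at these times, using the coefficients of $\pi_s$ as weights. The first terms cancel by the Cayley--Hamilton theorem. Hence $\pi_s(1)\gamma_j\sigma$ belongs to a fixed countable set. By (N1) and (N2), $\pi_s(1)\gamma_j\ne0$. So this can happen only for countably many $\sigma$.

Let $\sigma^*$ be any other value. By Theorem \ref{thm:sze}, along a $0$-orbit of length $N$ the numbers $\varphi_j$ lie in $\{0,1\}$ only $o(N)$ times, uniformly in the orbit. Given the initial point, each successive integer $a_j(t)$ is forced except on these occasions, when there are two choices. So for $N$ large each point starts at most $e^{\eps N/4}$ words of length $N$.

The set of initial points of each word is compact, and there are finitely many words. Thus there is $\rho>0$ such that the points of any set of diameter at most $\rho$ start at most $e^{\eps N/4}$ words altogether. The $N$-th roots of the singular values of $M^N$ tend to the $|\beta_l|$. Hence, if $N$ was chosen large, the image of such a set under $M^N$ is covered by $e^{N(H_0+\eps/4)}$ sets of diameter at most $\rho$, whatever $\rho$ is. Iterating, the number of words of length $n$ at $\sigma^*$ is at most $Ce^{n(H_0+\eps/2)}$.

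Fix $N_1$ such that there are at most $e^{N_1(H_0+\eps)}$ words of length $N_1$ at $\sigma^*$. By compactness and (P1), if $J^*$ is small and $i$ is large, no other word of length $N_1$ occurs for $\sigma\in J^*$, either for $0$-orbits or for orbits of $F$. Cutting a word into pieces of length $N_1$ ends the proof. \qed

\subsection{The lower bound: proof of Proposition \ref{prop:lower}}\label{sec:pflower}
For a word $\mathbf a$ of length $N$ and $r>0$, let $Q_{\mathbf a}$ be the set of initial points of the $r$-orbits with this word. These sets are convex and disjoint. For an integrable $\varrho\ge0$ supported in $B$, let $\LL\varrho$ be the sum over $\mathbf a$ of the images of the densities $\varrho\mathbf 1_{Q_{\mathbf a}}$ under the corresponding affine maps, whose linear part is $M^N$. It is again supported in $B$.

Let $V_\zeta(\varrho)$ be the total variation of the directional derivative $\partial_\zeta\varrho$, and let $V(\varrho)$ be its supremum over the unit vectors $\zeta\in E^u$. A change of variables gives
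\begin{equation}\label{eq:change}
V(\LL\varrho)\le\|M^{-N}|_{E^u}\|\ \sup_{\zeta\in E^u,\,|\zeta|=1}\ \sum_{\mathbf a}V_\zeta(\varrho\mathbf 1_{Q_{\mathbf a}}).
\end{equation}

The set $Q_{\mathbf a}$ lies in the open polyhedron defined by $0<\varphi_j<1$ at all steps. These polyhedra are disjoint and do not depend on $r$. Their faces lie in finitely many hyperplanes, each a level set of one of the $kN$ forms $g_jM^t$, $0\le t<N$. Let $\rho_N$ be less than the distance between any two different parallel ones. A segment of length $\rho_N$ crosses at most $kN$ hyperplanes, so it meets at most $kN+1$ sets $Q_{\mathbf a}$. On such a segment, $\varrho$ is bounded by its variation plus its mean. Therefore, on almost every line parallel to $\zeta$,
\[
\sum_{\mathbf a}\var(\varrho\mathbf 1_{Q_{\mathbf a}})\le(2kN+3)\var\varrho+C_N\int\varrho .
\]
Integrate over these lines and use \eqref{eq:change}. For a suitable $N$, which we now fix,
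\begin{equation}\label{eq:LY}
V(\LL\varrho)\le\tfrac14V(\varrho)+C_1\|\varrho\|_1 ,
\end{equation}
with $C_1$ independent of $r$.

A point of $B$ which is in no $Q_{\mathbf a}$ lies in one of a bounded number of slabs of the form $|g_jM^tu-\text{const}|<r$. By (N3), each slab is transverse to some direction of $E^u$. On a line in that direction, $\varrho$ is bounded by its variation. Hence
\begin{equation}\label{eq:mass}
\|\LL\varrho\|_1\ge\|\varrho\|_1-C_2\,r\,V(\varrho).
\end{equation}

Take $C_3\ge4C_1$ with $V(\mathbf 1_B)\le C_3\|\mathbf 1_B\|_1$. If $C_2C_3r\le\frac12$, then \eqref{eq:LY} and \eqref{eq:mass} show that $\LL$ preserves the inequality $V(\varrho)\le C_3\|\varrho\|_1$. So $\|\LL^m\mathbf 1_B\|_1\ge(1-C_2C_3r)^m\|\mathbf 1_B\|_1$. For $r$ small, the initial points of the $r$-orbits of length $n$ thus have volume at least $C^{-1}e^{-\eps n}$.

On the other hand, if $u$ and $\tilde u$ start $r$-orbits with the same word of length $n$, then $|M^n(u-\tilde u)|\le2R$. So the slices parallel to $E^u$ of the set of initial points of one word have volume at most $C|\det M^n|_{E^u}|^{-1}=Ce^{-nH_0}$. By Fubini's theorem, this set has volume at most $Ce^{-nH_0}$. Comparing the two volumes gives the result. \qed

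\subsection{The good parameters: proof of Proposition \ref{prop:good}}\label{sec:pfgood}
Let $n>N$, and let $\sigma$ be good up to time $n-1$. If $t\ge1$, $c_t\in\Delta$ and $(A_t)$ holds, then $\rho e^{-10\eps t}\le Kc$. So $t$ is as large as we please when $i$ is large. Moreover, by \eqref{eq:q},
\[
\frac{\rho}{2Kc}e^{-10\eps t}\le e^{q(c_t)}\le\max\Big(1,\sqrt{c/\rho}\;e^{5\eps t}\Big).
\]
Hence, for large $i$,
\begin{equation}\label{eq:depth}
|q(c_t)|\le10\eps t,\qquad p(c_t)=\OO(\eps)\,t<t/2 .
\end{equation}
So Lemma \ref{lem:binding} applies to all blocks of the orbit $c_1,\dots,c_{n-1}$. A block $[t,t+p)$ is \emph{complete} if $t+p\le n$. Only the last one may be incomplete. Let $L$ be the total length of the complete blocks, and
\[
\Phi(\sigma)=L\Lambda+\sum_{j=1}^{n-1}q(c_j).
\]

\begin{lemma}\label{lem:measure}
For all $r>0$ and $\Phi_0\in\RR$, the set of $\sigma$ which are good up to time $n-1$ and satisfy $\Phi(\sigma)\ge\Phi_0$ and $\dist(c_n,\CC)\le r$ has outer measure at most $Cre^{-\Phi_0+6\eps n}$. The constant $C$ does not depend on $N$, $n$ or $i$.
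\end{lemma}

\begin{proof}
The \emph{type} of $\sigma$ consists of the times $1\le j<n$ with $c_j\in\Delta$, together with the side of $c$ and the integer $\lfloor q(c_j)\rfloor$ at each of these times. It determines the blocks. By $(B_{n-1})$ and (C1), there are at most $e^{\eps n}$ types. By Lemma \ref{lem:binding} and \eqref{eq:depth}, the labels in a complete block repeat earlier labels of the critical orbit. So, by (C2), for each type the word of $c_0,\dots,c_{n-1}$ takes at most $Ce^{(n-L)\Lambda+2\eps n}$ values.

Let $\sigma\ne\sigma'$ have the same type and the same word, and put $x_j=(c_j(\sigma)-c_j(\sigma'))/(\sigma-\sigma')$. We apply the mean value theorem separately to the two factors $-\KK^{a-1}\circ G$ and $\psi$ of $f_a$. This gives
\[
x_1=\vartheta_0,\qquad x_{j+1}=\lambda_jx_j+\vartheta_j,\qquad\vartheta_j=\Theta+o(1),\qquad\lambda_j=(\beta+o(1))\big(1-\sqrt{c/\bar v_j}\,\big),
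\]
with $\bar v_j$ between $c_j(\sigma)$ and $c_j(\sigma')$. The difference between $\log|\lambda_j|$ and $\Lambda+q(c_j(\sigma))$ is at most $2\eps$ if $c_j\notin\Delta$. If $c_j\in\Delta$ it is at most $2$, because the types agree and $q$ is monotone on each side of $c$. The visits to $\Delta$ are more than $N\ge2/\eps$ steps apart. Therefore $D_l=\lambda_1\cdots\lambda_{l-1}$ satisfies
\[
\log|D_l|\ge(l-1)(\Lambda-3\eps)+\sum_{j=1}^{l-1}q(c_j(\sigma))\ge(l-1)\frac\Lambda2,\qquad l\le n .
\]
By \eqref{eq:start}, $D_l=\beta^{l-1}+o(1)$ for $l\le N$. Hence
\[
\frac{x_n}{D_n}=\sum_{l=1}^n\frac{\vartheta_{l-1}}{D_l}=\frac{\Theta}{1-\beta^{-1}}+\OO(e^{-N\Lambda/2})+o(1)\ge\frac\Theta3 .
\]
If $\Phi(\sigma)\ge\Phi_0$, we obtain $|x_n|\ge C^{-1}\max(1,e^{(n-L)\Lambda+\Phi_0-3\eps n})$.

The points of $\CC$ move with speed $o(1)$ as $\sigma$ varies. So the parameters in the statement with a given type and word lie in three sets of diameter at most $Cre^{-(n-L)\Lambda-\Phi_0+3\eps n}$. Summing over words and types proves the lemma.
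\end{proof}

Outside the blocks we have $|q(c_j)|\le\eps$. Applying Lemma \ref{lem:binding}(iii) to the complete blocks gives
\begin{equation}\label{eq:Phi}
\Phi(\sigma)\ge\frac14\sum_{j=1}^{n-1}|q(c_j)|-2\eps n-\frac54S,
\end{equation}
where $S$ is the sum of $|q(c_j)|$ over the times $j<n$ of the incomplete block, if there is one, and $S=0$ otherwise. By \eqref{eq:depth} and Lemma \ref{lem:binding}(ii), $S=\OO(\eps)n$.

Suppose first that $(A_n)$ fails. Then all blocks are complete. Indeed, if $t<n<t+p$ for a block $[t,t+p)$, then Lemma \ref{lem:binding}(i) gives
\[
\dist(c_n,\CC)\ge\tfrac12\rho e^{-10\eps(n-t)}\ge\rho e^{-10\eps n},
\]
because $t$ is large. So $\Phi\ge-2\eps n$. By Lemma \ref{lem:measure} with $r=e^{-10\eps n}$, these parameters have outer measure at most $Ce^{-2\eps n}$.

Suppose now that $(A_n)$ holds and $(B_n)$ fails. Then $|q(c_n)|\le10\eps n$, and \eqref{eq:Phi} gives $\Phi\ge\eta n/4-\OO(\eps)n$. By Lemma \ref{lem:measure} with $r=2$, these parameters have outer measure at most $Ce^{-\eta n/4+\OO(\eps)n}\le Ce^{-\eps n}$, since $\eps$ is small in terms of $\eta$ and $\Lambda$.

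Summing both bounds over $n>N$ proves the proposition. \qed

\end{document}
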